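\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Os}{\Oh^{\star}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\DP}{\mathtt{DP}}
\newcommand{\cost}{\mathtt{cost}}
\newcommand{\Eval}{\mathtt{Eval}}
\newcommand{\TT}{\ensuremath{1\mid\mid\Sigma T_j}}
\newcommand{\WT}{\ensuremath{1\mid\mid\Sigma w_jT_j}}
\newcommand{\defproblem}[3]{\begin{center}\fbox{\parbox{0.93\textwidth}{#1\\[2pt]
\textbf{Input:} #2\\ \textbf{Task:} #3}}\end{center}}

\title{Minimizing Total Tardiness on One Machine in Time $\Os(2^{n/2})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

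\begin{document}
\maketitle

\begin{abstract}
Sequencing $n$ jobs on one machine so as to minimize their total tardiness (\TT) is a classical NP-hard problem. The best known running time as a function of $n$ has been $\Os(2^n)$ since the dynamic program of Held and Karp (1962).\footnote{The $\Os$-notation suppresses factors polynomial in $n$.} We break this barrier with a deterministic algorithm that runs in time $\Os(2^{n/2})$. We build on an idea that Dhar et al.\ (2026) used for weighted completion times on parallel machines: meet in the middle, and store one half of the jobs in a geometric data structure that is queried with the load of the other half.

For agreeable weights, where a longer job is never heavier than a shorter one, we obtain time $2^{n/2}n^{\Oh(\log n)}$, and a time--space tradeoff that extends down to polynomial space. The exponent $1/2$ is close to the best one can currently hope for in this case: any exponent below $0.49$ would improve on the fastest known algorithm for \textsc{Subset Sum}.
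\end{abstract}

\section{Introduction}\label{sec:intro}

Many sequencing problems on $n$ jobs can be solved in time $\Os(2^n)$ by dynamic programming over subsets, as Held and Karp~\cite{HK62} observed in 1962. Deciding for which of them the base $2$ can be lowered is a recurring question in the study of exact algorithms~\cite{Woe03,TDL22}. We answer this question for the total tardiness problem.

An instance consists of $n$ jobs with processing times $p_1,\dots,p_n$ and due dates $d_1,\dots,d_n$. A schedule processes the jobs one after another on a single machine. If job $j$ completes at time $C_j$, its \emph{tardiness} is $T_j:=\max\{C_j-d_j,0\}$, and the goal is to minimize $\sum_j T_j$. In the notation of Graham et al.~\cite{GLLR79} this is the problem \TT. In the weighted version \WT, job $j$ also has a weight $w_j$ and the objective is $\sum_j w_jT_j$.

Total tardiness has a long history in scheduling theory; see the survey of Koulamas~\cite{Kou10}. Building on dominance rules of Emmons~\cite{Emm69}, Lawler proved a decomposition theorem, from which he derived a pseudopolynomial algorithm~\cite{Law77} and a fully polynomial approximation scheme~\cite{Law82}. NP-hardness was established only in 1990, by Du and Leung~\cite{DL90}.

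Exact algorithms based on Lawler's theorem solve benchmark instances with more than a thousand jobs, but their worst-case bounds have not dropped below $2^n$. Garraffa et al.~\cite{GSDT18} (see also~\cite{Sha17}) studied this question in detail. They showed that branching on Lawler's decomposition takes time $\Os(3^n)$ and polynomial space, and that merging branches lowers the time to $\Os((2+\varepsilon)^n)$ for every $\varepsilon>0$. To the best of our knowledge, no bound $\Os(c^n)$ with $c<2$ was known, even with exponential space; see also~\cite{TDL22}. Our main result halves the exponent.

\begin{theorem}\label{thm:main}
\TT{} can be solved deterministically in time $\Os(2^{n/2})\subseteq\Oh(1.415^n)$.
\end{theorem}

Our starting point is the $\Os(2^{n/2})$-time algorithm of Dhar, D\"urr, Ghazy, Greilhuber and W\k{e}grzycki~\cite{DDGGW26} for the weighted sum of completion times on two machines. It refines the meet-in-the-middle method of Horowitz and Sahni~\cite{HS74}, whose earlier uses in scheduling include~\cite{LLST13}. Dhar et al.\ exploit that one half of the jobs affects the other half only through a machine load. The second half can therefore be preprocessed into a geometric data structure, which is then queried once for each assignment of the first half. Their two halves are fixed in advance by sorting the jobs. We instead let the split depend on the unknown optimal schedule, and use Lawler's theorem to show that polynomially many data structures cover all cases.

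Lawler's theorem holds more generally for \emph{agreeable} weights, that is, when $p_i<p_j$ implies $w_i\ge w_j$. Our result extends to this case at the price of a quasipolynomial factor. The proof also allows us to trade time for space.

\begin{theorem}\label{thm:agreeable}
For every integer $s$ with $0\le s\le n/2$, \WT{} with agreeable weights can be solved deterministically in time $2^{n-s}n^{\Oh(\log n)}$ and space $2^{s}n^{\Oh(\log n)}$. For $s=0$ the space is polynomial.
\end{theorem}

The choice $s=\lfloor n/2\rfloor$ gives time $2^{n/2}n^{\Oh(\log n)}$. Since unit weights are agreeable, the choice $s=0$ sharpens the polynomial-space bound of Garraffa et al.

\paragraph*{Subset Sum}
The recent subexponential algorithms for satisfiability have led to subexponential algorithms for other permutation problems, such as directed Hamiltonicity~\cite{ALSX26}. For tardiness problems, large numbers are an obstacle to such progress. With agreeable weights we can make this precise with no loss in the exponent.

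\begin{theorem}\label{thm:subsetsum}
If \WT{} with agreeable weights can be solved in time $\Os(c^n)$, then \textsc{Subset Sum} on $N$ numbers can be solved in time $\Os(c^N)$. This holds even if the algorithm only handles instances in which all jobs but one have weight~$1$.
\end{theorem}

For fifty years the best exponent for \textsc{Subset Sum} was $1/2$~\cite{HS74}. A recent preprint lowers it to $0.49$ with a randomized algorithm~\cite{OAI26}. So the exponent in Theorem~\ref{thm:agreeable} cannot be improved by more than $0.01$ without further progress on \textsc{Subset Sum}. We do not know whether the same is true for unit weights.

\paragraph*{Further scheduling problems}
With arbitrary weights, \WT{} is strongly NP-hard~\cite{Law77,LRB77}, and we do not improve on its $\Os(2^n)$ bound. The usual hardness proof indicates why this may be difficult. It embeds \textsc{Bin Packing} with $N$ items and $m$ completely filled bins into an instance with $N+m-1$ jobs (Observation~\ref{obs:binpacking}). Dhar et al.~\cite{DDGGW26} solve \textsc{Bin Packing} in time $\Oh((2-\varepsilon)^N)$ under the Asymptotic Rank Conjecture. We know of no such unconditional bound with $\varepsilon$ independent of $m$, even for completely filled bins. Dhar et al.\ also ask about tardiness on parallel machines, where their baseline is $3^n$. That is a separate question, which we do not study here.

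\paragraph*{Organization of the paper}
Section~\ref{sec:overview} outlines the proofs, and Section~\ref{sec:prelim} collects notation and known tools. Theorems~\ref{thm:main}, \ref{thm:agreeable} and~\ref{thm:subsetsum} are proved in Sections~\ref{sec:unweighted}, \ref{sec:agreeable} and~\ref{sec:hardness}, respectively.

\section{Technical Overview}\label{sec:overview}

\subsection{Total tardiness}

\defproblem{\TT}{$n$ jobs, each with a processing time $p_j\in\N$ and a due date $d_j\in\N$.}{Compute the minimum of $\sum_j T_j$ over all single-machine schedules.}

For a set $J$ of jobs, let $f_J(t)$ be the optimal cost of processing $J$ consecutively from time $t$ on. Lawler's theorem says that some optimal schedule is split by the longest job: the jobs with small due dates precede it, and the others follow it. Applying the theorem recursively produces only $\Oh(n^3)$ different sets of jobs, which we call \emph{blocks}. The exponential part of the problem is the number of start times at which a block has to be evaluated.

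We treat large and small blocks differently.
\begin{itemize}
\item A block $J$ with more than $n/2$ jobs has few start times. Its start time is the total length of some of the jobs outside $J$, which leaves at most $2^{n-|J|}\le2^{n/2}$ values. We tabulate $f_J$ at all of them.
\item A block $J$ with at most $n/2$ jobs may have far more start times. However, the whole function $f_J$ is piecewise linear with only $\Os(2^{|J|})$ pieces. We compute it once and answer each query by binary search.
\end{itemize}
Lawler's recursion then runs only on the large blocks, and queries a data structure whenever it reaches a small one.

In the two-machine algorithm of Dhar et al., the stored function is a minimum of lines, so a query is a linear programming query to a convex polygon. Our function $f_J$ is in general neither concave nor convex, and we represent it as a lower envelope of line segments. To bound its size, we cut the time axis at every point where some job can become tardy. Between two such points $f_J$ is again a minimum of lines, and only $|J|+1$ slopes are possible. See Lemma~\ref{lem:pieces}.

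Storing the entries of a dynamic program as piecewise linear functions is known as the graphical approach of Lazarev and Werner~\cite{LW09}, and it has been applied to tardiness problems before (see the overview~\cite{VWRP24}). The improvement in the exponent comes from using it for the small blocks only.

\subsection{Agreeable weights}

\defproblem{\WT{} with agreeable weights}{$n$ jobs with $p_j,d_j,w_j\in\N$, such that $p_i<p_j$ implies $w_i\ge w_j$.}{Compute the minimum of $\sum_j w_jT_j$ over all single-machine schedules.}

With weights there can be exponentially many slopes, and the argument above only gives $\Os(4^{|J|})$ pieces. We therefore unroll Lawler's recursion along its larger branch until about half of the jobs have been removed. For each removed job we record only whether it lies before or after the remaining block. This expresses $f_J$ as a minimum of $\Os(2^{|J|/2})$ functions, each built from four instances of at most half the size (Lemma~\ref{lem:layout}). After $\Oh(\log n)$ halvings, this bounds both the number of pieces of $f_J$ and the time to evaluate $f_J$ in polynomial space by $2^{|J|}n^{\Oh(\log n)}$.

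\subsection{Subset Sum}

\defproblem{\textsc{Subset Sum}}{Positive integers $a_1,\dots,a_N$ and a positive integer target $\tau$.}{Decide whether $\sum_{j\in E}a_j=\tau$ for some $E\subseteq\{1,\dots,N\}$.}

We create one job per number, all of nearly the same length, and one heavy job. The due date of the heavy job ensures that the numbers scheduled before it sum to at most $\tau$. The other due dates reward making this sum as large as possible.

\section{Preliminaries}\label{sec:prelim}

As in~\cite{DDGGW26}, arithmetic on integers whose length is linear in the input length has unit cost, and such an integer occupies one unit of space. Counting bits instead multiplies all bounds by a polynomial in the input length.

\paragraph*{Notation}
Let $[n]:=\{1,\dots,n\}$ and $p(J):=\sum_{j\in J}p_j$. Until Section~\ref{sec:hardness} the weights are agreeable, and \TT{} is the case $w_1=\dots=w_n=1$. We number the jobs so that $d_1\le\dots\le d_n$. We also sort them by non-decreasing processing time, with heavier jobs first in case of a tie, and let $\rho(j)\in[n]$ be the \emph{rank} of $j$ in this second order. Then
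\begin{equation}\label{eq:rank}
\rho(i)<\rho(j)\quad\Longrightarrow\quad p_i\le p_j\ \text{ and }\ w_i\ge w_j .
\end{equation}

Idle time never helps, so a schedule is simply an order of the jobs. For $J\subseteq[n]$ and $t\in\R$, let $f_J(t)$ be the minimum of $\sum_{j\in J}w_jT_j$ over all schedules of $J$ that start at time $t$. In particular, $f_\emptyset=0$ and $f_{\{k\}}(t)=w_k\max\{t+p_k-d_k,0\}$. We want to compute $f_{[n]}(0)$.

For an ordered partition $\pi=(J_1,\dots,J_q)$ of $J$, in which parts may be empty, define
\[
\cost_\pi(t):=\sum_{i=1}^q f_{J_i}\bigl(t+p(J_1\cup\dots\cup J_{i-1})\bigr).
\]
Concatenating optimal schedules of consecutive parts gives a schedule of their union. This proves the following.

\begin{observation}\label{obs:merge}
Merging consecutive parts of $\pi$ does not increase $\cost_\pi(t)$. In particular, $\cost_\pi(t)\ge f_J(t)$.
\end{observation}

\paragraph*{Lawler's Decomposition}
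Let $J\subseteq[n]$ be non-empty, and let $k$ be its job of largest rank. A \emph{split} of $J$ is an ordered partition $(L,\{k\},R)$ with
\[
L=\{j\in J: j\le r\}\setminus\{k\}\qquad\text{and}\qquad R=\{j\in J:j>r\}
\]
for some $r\in J$ with $r\ge k$. There are at most $n$ splits of $J$. The next lemma is due to Lawler. We include a version of his proof that needs no assumptions about ties.

\begin{lemma}[Lawler~\cite{Law77}]\label{lem:lawler}
For every non-empty $J\subseteq[n]$ and every $t\in\R$,
\begin{equation}\label{eq:lawler}
f_J(t)=\min_{(L,\{k\},R)}\Bigl\{f_L(t)+f_{\{k\}}\bigl(t+p(L)\bigr)+f_R\bigl(t+p(L)+p_k\bigr)\Bigr\},
\end{equation}
where the minimum is over the splits of $J$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:merge}, it suffices to find an optimal schedule that processes $L$, then $k$, then $R$, for some split. Let $\sigma^*$ be an optimal schedule in which $k$ completes as late as possible, say at time $C^*$. Put $d':=\max\{d_k,C^*\}$, and consider the modified instance in which $k$ has due date $d'$.

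The modification lowers the cost of every schedule by at most $w_k(d'-d_k)$, and it lowers the cost of $\sigma^*$ by exactly this amount. Hence every schedule that is optimal for the modified instance is also optimal for the original one. By the choice of $C^*$, every such schedule has $C_k\le C^*\le d'$.

Among the optimal schedules of the modified instance, take one in which $k$ has the most predecessors. Suppose that a job $j$ with $d_j\le d'$ comes after $k$, and swap $j$ and $k$. Since $p_j\le p_k$ by~\eqref{eq:rank}, no job other than $k$ is delayed, and $j$ now completes by time $d'$. Job $k$ now completes at the former completion time $C_j$ of $j$. If $C_j\le d'$, job $k$ still costs nothing. Otherwise it costs $w_k(C_j-d')$, while the tardiness of $j$ drops from $C_j-d_j$ to at most $d'-d_j$. This saves at least $w_j(C_j-d')$, and $w_j\ge w_k$ by~\eqref{eq:rank}. So the new schedule is also optimal and $k$ has more predecessors, a contradiction.

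Thus all jobs $j\ne k$ with $d_j\le d'$ precede $k$. Now move all predecessors $j$ of $k$ with $d_j>d'$ directly behind $k$. They complete by the former completion time of $k$, which is at most $d'$, so they are on time. No other job is delayed. The resulting optimal schedule follows the split given by $r=\max\{j\in J:d_j\le d'\}$, and $r\ge k$ because $d_k\le d'$.
\end{proof}

A \emph{block} is a set of the form
\[
B(a,b,c):=\{j\in[n]: a\le j\le b,\ \rho(j)\le c\}
\]
for integers $a,b,c$. These are the job sets of Lawler's pseudopolynomial algorithm. Both $\emptyset$ and $[n]$ are blocks.

\begin{observation}\label{obs:blocks}
There are at most $n^3$ non-empty blocks, and the intersection of two blocks is a block. If $(L,\{k\},R)$ is a split of a set $J$, then each of $L$ and $R$ is the intersection of $J$ with a block. In particular, if $J$ is a block, then so are $L$ and $R$.
\end{observation}

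\begin{proof}
Every non-empty block can be written with $a,b,c\in[n]$. Two blocks intersect in the block given by the larger $a$, the smaller $b$ and the smaller $c$. Finally, $L=J\cap B(1,r,\rho(k)-1)$ and $R=J\cap B(r+1,n,n)$.
\end{proof}

\paragraph*{Lower Envelope Queries}
All piecewise linear functions below are continuous, defined on $\R$, and have finitely many pieces. A \emph{piece} is a maximal interval on which the function is affine. We store such a function as the sorted list of its pieces together with their lines. A function with $M$ pieces can then be evaluated in time $\Oh(1+\log M)$. Shifting the argument, or adding two functions, takes linear time, and a sum has at most as many pieces as its summands together. For minima we use the following standard result on line segments and rays.

\begin{lemma}[Lower envelopes~\cite{HS86,Her89}]\label{lem:envelope}
Given piecewise linear functions with at most $M\ge2$ pieces in total, their pointwise minimum can be computed in time $\Oh(M\log M)$. In particular, it has $\Oh(M\log M)$ pieces.
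\end{lemma}

The cost of a fixed schedule of $J$ is a piecewise linear function of its start time, with at most $|J|+1$ pieces. So $f_J$ is piecewise linear, and its pieces lie on at most $(n+1)!$ lines. Every breakpoint is the intersection of two of these lines, which gives the crude bound of $2^{\Oh(n\log n)}$ pieces. Every line that occurs in our algorithms is a piece of the cost of some schedule. Its coefficients are therefore integers of length linear in the input length, and all breakpoints are fractions of such integers.

\section{Total tardiness}\label{sec:unweighted}

Throughout this section all weights are $1$. We first bound the size of $f_J$, then construct the data structures, and finally prove Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:pieces}
If $|J|=m$, then $f_J$ has at most $(m+1)(m2^{m-1}+1)$ pieces.
\end{lemma}

\begin{proof}
Call a time \emph{critical} if it equals $d_j-p(Y)$ for some $j$ and $Y$ with $j\in Y\subseteq J$. There are at most $m2^{m-1}$ critical times. Removing them from $\R$ leaves at most $m2^{m-1}+1$ open intervals. Let $I$ be one of these intervals.

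Fix a schedule of $J$ and a job $j$, and let $Y$ consist of $j$ and its predecessors. If the schedule starts at time $t$, the tardiness of $j$ is $\max\{t-(d_j-p(Y)),0\}$. Since $I$ contains no critical time, this is an affine function of slope $0$ or $1$ on $I$. Hence the cost of the schedule is affine on $I$, with slope in $\{0,\dots,m\}$.

On $I$, the function $f_J$ is thus a minimum of affine functions, so it is concave. Its slope strictly decreases from one piece to the next, and so it has at most $m+1$ pieces on $I$.
\end{proof}

Call a block \emph{small} if it has at most $n/2$ jobs, and \emph{large} otherwise.

\begin{lemma}\label{lem:tables}
In time $\Os(2^{n/2})$ one can construct, for all small blocks $J$, data structures $\Dd_J$ that return $f_J(t)$ for a given $t$ in time $\Oh(n)$.
\end{lemma}

\begin{proof}
The structure $\Dd_J$ is the sorted list of the pieces of $f_J$. We construct these lists in order of increasing $|J|$, starting with $f_\emptyset=0$.

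Let $J$ be a non-empty small block. By Observation~\ref{obs:blocks}, in each split $\pi=(L,\{k\},R)$ of $J$ the sets $L$ and $R$ are blocks with fewer jobs. So $f_L$ and $f_R$ are already known, and by Lemma~\ref{lem:pieces} each has $\Oh(n^22^{n/2})$ pieces. We compute $\cost_\pi$ by shifting and adding. By Lemma~\ref{lem:lawler}, $f_J$ is the minimum of these at most $n$ functions, and Lemma~\ref{lem:envelope} computes it in time $\Os(2^{n/2})$. We merge adjacent intervals that lie on the same line, so the stored list again satisfies the bound of Lemma~\ref{lem:pieces}.

There are at most $n^3$ non-empty blocks to process. A query is a binary search in a list of length $2^{\Oh(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a block $J$, define the set of candidate start times
\[
S_J:=\{p(X):X\subseteq[n]\setminus J\}.
\]

\emph{Description of the algorithm.}
We first construct the structures of Lemma~\ref{lem:tables}. We then process the large blocks $J$ in order of increasing size. For every $t\in S_J$, we compute an entry $\DP[J,t]$ from the right-hand side of~\eqref{eq:lawler}. Values of small blocks come from the data structures, and values of large blocks come from the table. Algorithm~\ref{alg:main} gives the pseudocode.

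\begin{algorithm}[ht]
\caption{\TT{} for jobs numbered by non-decreasing due date}\label{alg:main}
\begin{algorithmic}[1]
\State Construct $\Dd_J$ for every small block $J$ \Comment{Lemma~\ref{lem:tables}}
\State Let $V(J,t)$ be the answer of $\Dd_J$ at $t$ if $J$ is small, and $\DP[J,t]$ if $J$ is large
\For{every large block $J$, in order of increasing size}
  \For{$t\in S_J$}
    \State $\DP[J,t]\gets\infty$
    \For{every split $(L,\{k\},R)$ of $J$}
      \State $C\gets t+p(L)+p_k$
      \State $\DP[J,t]\gets\min\bigl\{\DP[J,t],\ V(L,t)+\max\{C-d_k,0\}+V(R,C)\bigr\}$
    \EndFor
  \EndFor
\EndFor
\State \Return $\DP[[n],0]$
\end{algorithmic}
\end{algorithm}

\emph{Proof of correctness.}
We show by induction on $|J|$ that $\DP[J,t]=f_J(t)$ for every large block $J$ and every $t\in S_J$. Write $t=p(X)$ with $X\subseteq[n]\setminus J$, and consider a split $(L,\{k\},R)$ of $J$. Both $L$ and $R$ are blocks with fewer jobs than $J$. Since $X$ is disjoint from $L$, we have $t\in S_L$. Since $X\cup L\cup\{k\}$ is disjoint from $R$, we have $t+p(L)+p_k\in S_R$. So every table entry that the algorithm reads has already been computed, and is correct by induction. The answers for small blocks are correct by Lemma~\ref{lem:tables}. Lemma~\ref{lem:lawler} now gives $\DP[J,t]=f_J(t)$. As $[n]$ is a large block and $S_{[n]}=\{0\}$, the output is $f_{[n]}(0)$.

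\emph{Running-time analysis.}
The preprocessing takes time $\Os(2^{n/2})$. A large block $J$ has $|S_J|\le2^{n-|J|}\le2^{n/2}$, and $S_J$ can be listed and sorted in time $\Os(2^{n/2})$. So the table has at most $n^32^{n/2}$ entries. Each entry needs at most $2n$ binary searches, each of which takes time $\Oh(n)$. The total time is $\Os(2^{n/2})$.
\end{proof}

An optimal schedule is obtained by tracing the minimizing splits down from $([n],0)$. This takes polynomially many further lookups.

\section{Agreeable weights}\label{sec:agreeable}

We now allow arbitrary agreeable weights. The main step is a form of Lemma~\ref{lem:lawler} that removes many jobs at once. It is in the spirit of the merging of branches by Garraffa et al.~\cite{GSDT18}. We will apply it to a constant fraction of the jobs, which yields a divide-and-conquer recursion similar to that of Gurevich and Shelah~\cite{GS87}.

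Let $J\subseteq[n]$ and $1\le\ell\le|J|$. An \emph{$\ell$-layout} of $J$ is an ordered partition $(P,L,\{k\},R,Q)$ of $J$ such that
\begin{enumerate}
\item[(i)] $K:=L\cup\{k\}\cup R$ is the intersection of $J$ with a block, and $(L,\{k\},R)$ is a split of $K$;
\item[(ii)] $|P|+|Q|\le\ell-1$; and
\item[(iii)] $|L|\le|J|-\ell$ and $|R|\le|J|-\ell$.
\end{enumerate}
By Observation~\ref{obs:blocks}, if $J$ is a block, then so are $L$ and $R$. The sets $P$ and $Q$ need not be blocks.

\begin{lemma}\label{lem:layout}
Let $J\subseteq[n]$ and $1\le\ell\le|J|$. For every $t\in\R$, the value $f_J(t)$ is the minimum of $\cost_\pi(t)$ over all $\ell$-layouts $\pi$ of $J$. These layouts can be enumerated, possibly with repetitions, in time $\Os(2^\ell)$ and polynomial space.
\end{lemma}

\begin{proof}
For the enumeration, there are at most $n^3$ choices of $K$ and at most $n$ splits of each. We skip $K$ unless $|J\setminus K|\le\ell-1$. We then try all ways to distribute $J\setminus K$ between $P$ and $Q$, and check~(iii).

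Fix $t$. By Observation~\ref{obs:merge}, no layout costs less than $f_J(t)$, so it remains to find one of cost $f_J(t)$. Consider the ordered partitions $(P,K,Q)$ of $J$ such that $K$ is the intersection of $J$ with a block,
\[
|K|>|J|-\ell,\qquad\text{and}\qquad\cost_{(P,K,Q)}(t)=f_J(t).
\]
The partition $(\emptyset,J,\emptyset)$ is one of them. Choose one with $|K|$ minimum. Then $K$ is non-empty and $|P|+|Q|\le\ell-1$. Lemma~\ref{lem:lawler}, applied to $K$ at time $t+p(P)$, gives a split $(L,\{k\},R)$ of $K$ such that $\pi:=(P,L,\{k\},R,Q)$ has $\cost_\pi(t)=f_J(t)$. This partition satisfies~(i) and~(ii).

Suppose that $|L|>|J|-\ell$. By Observation~\ref{obs:merge}, the partition $(P,\,L,\,\{k\}\cup R\cup Q)$ also has cost $f_J(t)$. By Observation~\ref{obs:blocks}, $L$ is the intersection of $J$ with a block. Since $|L|<|K|$, this contradicts the choice of $K$. If $|R|>|J|-\ell$, the partition $(P\cup L\cup\{k\},\,R,\,Q)$ gives the same contradiction. So~(iii) holds as well.
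\end{proof}

We use the lemma twice, and both uses lead to the same recurrence. Suppose that $E(0)\le n^{\Oh(1)}$ and, for a constant $\gamma$ and all $1\le x\le n$,
\begin{equation}\label{eq:recurrence}
E(x)\le n^{\gamma}\cdot2^{\lceil x/2\rceil}\cdot E(\lfloor x/2\rfloor).
\end{equation}
The recurrence reaches $0$ after at most $1+\log_2 n$ steps, and the exponents of $2$ along the way add up to $x$. Hence $E(x)\le2^xn^{\Oh(\log n)}$. Here and below we assume $n\ge2$.

\begin{lemma}\label{lem:weighted-tables}
For every $J\subseteq[n]$, the sorted list of the pieces of $f_J$ can be constructed in time $2^{|J|}n^{\Oh(\log n)}$.
\end{lemma}

\begin{proof}
Let $E(x)$ be the maximum time taken on sets of at most $x$ jobs. This also bounds the length of the list that is produced. The case $J=\emptyset$ is trivial. For $|J|=x\ge1$, put $\ell:=\lceil x/2\rceil$. By~(ii) and~(iii), in every $\ell$-layout $\pi=(P,L,\{k\},R,Q)$ each of $P,L,R,Q$ has at most $\lfloor x/2\rfloor$ jobs.

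For each layout we construct these four functions recursively, and obtain $\cost_\pi$ by shifting and adding. The functions $\cost_\pi$ have $M\le\Os(2^\ell)\cdot E(\lfloor x/2\rfloor)$ pieces in total. By Lemma~\ref{lem:layout} their minimum is $f_J$, and Lemma~\ref{lem:envelope} computes it in time $\Oh(M\log M)$. The crude bound from Section~\ref{sec:prelim} gives $\log M=\Oh(n\log n)$. Thus $E$ satisfies~\eqref{eq:recurrence}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:agreeable}]
Define the \emph{excess} of a set $J\subseteq[n]$ by
\[
e(J):=\begin{cases}\max\{|J|-s,0\}&\text{if $J$ is a block,}\\ |J|&\text{otherwise.}\end{cases}
\]
It can be computed in polynomial time, and $e(J)\le|J|$. Since $\emptyset$ is a block, $e(J)=0$ holds exactly for the blocks with at most $s$ jobs.

\emph{Description of the algorithm.}
Using Lemma~\ref{lem:weighted-tables}, we construct and store $f_J$ for all blocks $J$ with at most $s$ jobs. We then call the following procedure $\Eval$ on $([n],0)$.

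If $e(J)=0$, then $\Eval(J,t)$ looks up $f_J(t)$ by binary search. Otherwise it puts $\ell:=\lceil e(J)/2\rceil$ and goes through the $\ell$-layouts $\pi=(P,L,\{k\},R,Q)$ of $J$. For each of them it computes $\cost_\pi(t)$, using one recursive call for each of $P,L,R,Q$. It returns the smallest value found.

\emph{Proof of correctness.}
Let $x:=e(J)\ge1$, so that $1\le\ell\le|J|$. We claim that every recursive call is on a set of excess at most $\lfloor x/2\rfloor$. For $P$ and $Q$ this follows from~(ii), as $\ell-1\le\lfloor x/2\rfloor$. For $L$ and $R$ there are two cases. If $J$ is a block, they are blocks with at most $|J|-\ell=s+\lfloor x/2\rfloor$ jobs. If $J$ is not a block, they have at most $|J|-\ell=\lfloor x/2\rfloor$ jobs. This proves the claim. By induction on the excess and Lemma~\ref{lem:layout}, $\Eval(J,t)$ returns $f_J(t)$.

\emph{Running-time analysis.}
The preprocessing takes time and space $2^sn^{\Oh(\log n)}$. By the claim, the maximum time of $\Eval$ on sets of excess at most $x$ satisfies~\eqref{eq:recurrence}. Since $e([n])=n-s$, the main call takes time $2^{n-s}n^{\Oh(\log n)}$. This bound also covers the preprocessing, because $s\le n/2$.

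The recursion has depth $\Oh(\log n)$ and each level uses polynomial space. So only polynomial space is needed beyond the preprocessing. For $s=0$, the only stored function is $f_\emptyset$.
\end{proof}

\section{Subset Sum and Bin Packing}\label{sec:hardness}

This section gives the two reductions mentioned in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:subsetsum}]
Let $a_1,\dots,a_N$ and $\tau$ be an instance of \textsc{Subset Sum}. Write $a(E):=\sum_{j\in E}a_j$ and $A:=a([N])$. We may assume $\tau\le A$. For each $h\in[N]$ we construct an instance with $N+1$ jobs that decides whether some set of exactly $h$ numbers sums to $\tau$.

\emph{Construction.}
Put
\begin{align*}
\Lambda&:=NA+1, & M&:=(\Lambda+N+1)A,\\
Z&:=\sum_{i=h+2}^{N+1}(2i-2h-1)M, & \Theta&:=Z+\Lambda(A-\tau)+NA.
\end{align*}
Note that $\Theta<Z+M$. There is a heavy job $0$, and an \emph{item job} for each $j\in[N]$:
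\begin{align*}
p_0&:=2M, & d_0&:=2(h+1)M+\tau, & w_0&:=\Theta+1,\\
p_j&:=2M+a_j, & d_j&:=(2h+1)M-\Lambda a_j, & w_j&:=1.
\end{align*}
Job $0$ is both the shortest and the heaviest job, so the weights are agreeable. We claim that some schedule has cost at most $\Theta$ if and only if $a(E)=\tau$ for some $E\subseteq[N]$ with $|E|=h$.

In any schedule, the job in position $i$ completes at time $2iM+x_i$, where $x_i\in[0,A]$ is the sum of $a_j$ over the item jobs in the first $i$ positions. Since $M\ge(\Lambda+1)A$, an item job in a position $i\le h$ is on time. An item job $j$ in a position $i\ge h+1$ has tardiness
\begin{equation}\label{eq:tardiness}
(2i-2h-1)M+x_i+\Lambda a_j .
\end{equation}

\emph{From a subset to a schedule.}
Suppose that $|E|=h$ and $a(E)=\tau$. Schedule first $E$, then job $0$, then the remaining jobs. Job $0$ completes exactly at time $d_0$. Summing~\eqref{eq:tardiness} over the positions $h+2,\dots,N+1$ shows that the cost is at most $Z+NA+\Lambda(A-\tau)=\Theta$.

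\emph{From a schedule to a subset.}
Consider a schedule of cost at most $\Theta$. All data are integers and $w_0>\Theta$, so job $0$ is on time. As $\tau<2M$, its position is at most $h+1$. If it were at most $h$, then all of the positions $h+1,\dots,N+1$ would hold item jobs, and by~\eqref{eq:tardiness} the cost would be at least $Z+M>\Theta$. So job $0$ is in position $h+1$.

Let $E$ be the set of its $h$ predecessors. Since job $0$ is on time, $a(E)\le\tau$. By~\eqref{eq:tardiness}, the cost is at least $Z+\Lambda(A-a(E))$. Comparing this with $\Theta$ gives $\Lambda(\tau-a(E))\le NA<\Lambda$. Hence $a(E)=\tau$.

Solving the $N$ instances takes time $\Os(c^{N+1})=\Os(c^N)$.
\end{proof}

The second reduction is a version of the standard proof of strong NP-hardness~\cite{Law77,LRB77}. We record it only to count the jobs. Its weights are in general not agreeable.

\begin{observation}\label{obs:binpacking}
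Let $a_1,\dots,a_N$ be positive integers with sum $mb$, where $m,b\in\N$. Deciding whether they fit into $m$ bins of capacity $b$ reduces in polynomial time to \WT{} with $N+m-1$ jobs.
\end{observation}

\begin{proof}
Item $j$ becomes a job with processing time $a_j$, weight $a_j$ and due date $0$. For each $i\in[m-1]$, add a separator job with processing time $1$, weight $2$ and due date $D_i:=i(b+1)$. Let $F_i$ denote its completion time.

Taken over all jobs, the sum $\sum_jp_jC_j$ equals $\Gamma:=\frac12\bigl((\sum_jp_j)^2+\sum_jp_j^2\bigr)$ in every schedule. So the cost of a schedule is
\[
\Gamma-\sum_iF_i+2\sum_i\max\{F_i-D_i,0\}\;=\;\Gamma-\sum_iD_i+\sum_i|F_i-D_i|.
\]
This equals $\Gamma-\sum_iD_i$ if and only if every separator completes exactly at its due date. Such a schedule exists if and only if the items can be divided into $m$ groups, each of sum $b$.
\end{proof}

\end{document}
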